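\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\d{{\rm d}}
\def\p{\partial}
\def\l{\lambda}
\def\r{\rho}
\def\w{\omega}
\def\a{\alpha}
\def\s{\sigma}
\def\e{\varepsilon}
\def\M{{\mathcal M}}
\def\A{{\mathcal A}}
\def\G{{\mathcal G}}
\def\Z{{\mathcal Z}}
\def\cS{{\mathcal S}}
\def\cE{{\mathcal E}}
\def\vol{{\rm vol}}
\def\WP{Weil-Petersson\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\title{The Weil-Petersson volume of a Penner cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\setcounter{section}{-1}

\begin{abstract}
We find the exponential growth rate of the \WP volumes of the cells in
Penner's decomposition of $\M_{g,n}$. For fixed $n$ and $g\to\infty$,
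almost all of the volume is carried by cells of volume
$$\left(2\pi^2/3\right)^{2g+o(g)},$$
and for $n=1$ almost every cell has such a volume. We also improve
Grushevsky's upper bound for every cell, and show that for $n=1$ the
largest cells grow at a strictly higher rate than the typical ones.
\end{abstract}
\maketitle

\section{Introduction}
Penner \cite{P92} expressed the \WP volume $W_{g,n}$ of $\M_{g,n}$ as a
sum, over trivalent embedded graphs $\Gamma$, of the volumes
$\vol(\Gamma)$ of explicit cells. For one puncture he bounded each
summand from below by an exponential in $g$. Grushevsky \cite{G} supplied
an exponential upper bound. With $V=4g-4+2n$ and $N=6g-6+3n$, his main
theorem reads
\begin{equation}\label{old}
\vol(\Gamma)<2^N3^VN^n(8/3)^{(N-1)/2}(2V)^n .
\end{equation}
For fixed $n$ this grows like $98304^g$, and for $n=1$ he lowered the base
to $24576$. Together with \cite{ST}, these estimates show that $W_{g,n}$
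equals $(2g)!$ up to an exponential factor.

The sum is now well understood. After the work of Mirzakhani \cite{M13},
Mirzakhani and Zograf \cite{MZ} found its asymptotics up to a constant.
Wang et al.\ \cite{Wang} and Liu and Xu \cite{LX} determined the constant,
and \cite{Wang} gives an expansion uniform in $n$. These works rest on
recursions for intersection numbers, which do not see the cells. They give
the mean of $\vol(\Gamma)$, but do not tell whether it comes from ordinary
cells or from a few very large ones. For a single cell in large genus we
know of no improvement of \cite{G}.

Here we find the correct base. We prove that for fixed $n$
$$\vol(\Gamma)=(4\pi^4/9)^{g+o(g)},\qquad 4\pi^4/9=43.29\ldots,$$
outside a family of cells of negligible total volume. For $n=1$, the cells
that miss this rate by a fixed amount are exponentially rare (theorem
\ref{main}). For every cell we replace (\ref{old}) by a bound with base
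$256\pi^6/27<9116$, or $2\pi^6<1923$ if $n=1$, which is also only
exponential in $n$ (theorem \ref{all}). Exceptional cells do exist
(theorem \ref{large}).

The bound for every cell uses the Euclidean triangles whose sides are
$\l$-lengths, a device employed in genus zero in \cite{CDE,BC}. For the
sharp result we show that the Delaunay triangulation of a random surface
converges locally to an explicit branching process, and that this process
forgets its initial state. It follows that regluing two random edges
hardly changes the volume. The local limit is computed with Mirzakhani's
integration formula, in the spirit of \cite{MP,AM}. The principle that
loss of memory on a tree makes a partition function close to its mean
comes from the theory of sparse random graphs; see \cite{CKPZ}.

\section{Decorated Teichm\"uller Theory}
An ideal triangulation of a hyperbolic surface of genus $g$ with $n\ge1$
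punctures has $V$ triangles and $N$ edges. We identify it with its dual
graph $\Gamma$. Choose horocycles of lengths $\r_1,\ldots,\r_n$ at the
punctures. If they cut out a segment of signed length $2x_e$ on an arc
$e$, its {\it $\l$-length} is $\l_e=\exp x_e$. (This differs from
\cite{P92,G} by a constant factor, which changes no volume.) The $x_e$
are global coordinates on the decorated Teichm\"uller space. In a triangle
with $\l$-lengths $a,b,c$, the horocyclic segment opposite to $a$ has
length $a/bc$.

We call $(b^2+c^2-a^2)/2bc$ the {\it cosine opposite to $a$}. A triangle
is {\it Euclidean} if $a,b,c$ satisfy the strict triangle inequalities,
and its {\it angles} are then those of the plane triangle with these
sides. An edge is {\it Delaunay} if the two cosines opposite to it have
positive sum, that is, if its simplicial coordinate is positive. For
Euclidean triangles this means that the two opposite angles add up to less
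than $\pi$.

Let $D(\Gamma)$ be the set of $x$ with prescribed $\r_i$ for which all
edges are Delaunay. Put $d=3g-3+n$ and
$\vol(\Gamma)=\int_{D(\Gamma)}|\w^d|/d!$, where $\w$ is the \WP form.
Unless stated otherwise all $\r_i$ are equal, as in \cite{G}. By scaling
their common value is irrelevant, and we take
$$\r_i=\r/n,\qquad \r=\pi^2V.$$

\begin{fact}[\cite{P87,P92}]\label{penner}
On $D(\Gamma)$ all triangles are Euclidean. For any prescribed $\r_i$ the
sets $D(\Gamma)/{\rm Aut}\,\Gamma$, taken over graphs with numbered faces,
tile $\M_{g,n}$ up to measure zero. Moreover $\w=-2\sum_T\w_T$, where
$$\w_T=\d x_a\wedge\d x_b+\d x_b\wedge\d x_c+\d x_c\wedge\d x_a$$
for a triangle $T$ with cyclically ordered sides $a,b,c$. For $n=1$,
$$\w^d/d!=\pm2^V\sum_i(-1)^i\d x_1\wedge\ldots\wedge\widehat{\d x_i}
\wedge\ldots\wedge\d x_N.$$
\end{fact}

We also need a relative version of the tiling: on almost every surface,
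each system of disjoint arcs extends to a unique triangulation whose other
edges are Delaunay. The usual proof applies (cf.\ \cite{Weeks}). Lift the
triangles to flat triangles in Minkowski space. Flipping a non-Delaunay
edge lowers the resulting polyhedral surface, so the $\l$-lengths stay
bounded. Only finitely many arcs have bounded $\l$-length, so the flips
terminate. Each lifted complementary piece is convex, and the final
surface is locally convex over it. Hence it bounds the convex hull of its
vertices, which gives uniqueness.

Let $W_{g,n}(L)$ denote the volume for boundary lengths $L_1,\ldots,L_n$.

\begin{fact}[\cite{MZ}, theorem 1.2; \cite{M13}, lemma 3.2; \cite{NWX},
section 4]\label{volumes}\

{\rm(a)} For fixed $n$,
$W_{g,n}\sim C(2g-3+n)!\,(4\pi^2)^{2g-3+n}/\sqrt g$, with $C>0$
independent of $n$.

{\rm(b)} $W_{g-1,n+4}\le W_{g,n+2}$.

{\rm(c)} The ratio of $W_{g,n}(L)$ to
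$W_{g,n}\prod_i\frac{\sinh(L_i/2)}{L_i/2}$ lies between
$1-O_n(\sum L_i^2/g)$ and $1$.
\end{fact}

For $n=1$ the number of cells is given by \cite{WL}:
\begin{equation}\label{count}
\sum_{[\Gamma]}\frac1{|{\rm Aut}\,\Gamma|}
=\frac{(6g-4)!}{12^g\,g!\,(3g-2)!}\asymp\frac{36^g(2g-2)!}{g}.
\end{equation}
Below, $C$ denotes constants that may change from line to line.

\section{\WP volume form}
\begin{prop}\label{form}
For all $g$ and $n$,
$$\frac{\w^d}{d!}\wedge\d\ln\r_1\wedge\ldots\wedge\d\ln\r_n
=\pm2^V\d x_1\wedge\ldots\wedge\d x_N.$$
\end{prop}
\begin{proof}
Multiplying $\r_i$ by $e^{-s}$ adds $s/2$ to $x_e$ for each end of $e$ at
the $i$th puncture. These $n$ constant vector fields span the kernel of
$\w$. So the $\ln\r_i$ may be replaced by any functions with the same
derivatives along them, for instance linear ones. Thus the left side has a
constant coefficient. Flips preserve $|\d x|$ by the Ptolemy relation, so
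up to sign the constant depends only on $(g,n)$. It is $2^V$ for $n=1$ by
fact \ref{penner}, and for $(g,n)=(0,3)$ by direct computation.

Now insert a puncture in a triangle with sides $a,b,c$, and join it to the
respective opposite vertices by arcs $p,q,r$. This adds to $\w$ the form
$$\pm2\,\d(x_a+x_p-x_b-x_q)\wedge\d(x_a+x_p-x_c-x_r).$$
For $\ln\r_{n+1}$ we may take $-2x_p$ plus a function of the old
coordinates. The constant is multiplied by $4$, and so is $2^V$.
\end{proof}

\begin{thm}\label{all}
Every cell satisfies
$$\vol(\Gamma)\le(256\pi^6/27)^{g-1}(32\pi^2)^n.$$
If $n=1$, then $\vol(\Gamma)\le2^g\pi^{6g-4}$.
\end{thm}
\begin{proof}
Let $\a,\beta,\gamma$ be the angles of $T$. By the law of sines and the
identity $\cot\a\cot\beta+\cot\beta\cot\gamma+\cot\gamma\cot\a=1$, we have
$\w_T=\d\a\wedge\d\beta$. The space of shapes of a triangle has area
$\pi^2/2$. Since $\w_T=\d(x_b-x_a)\wedge\d(x_c-x_a)$,
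$$\w^d/d!=(-2)^d\sum_{|S|=d}\w_S,\qquad \w_S=\bigwedge_{T\in S}\w_T.$$
If $\w_S\ne0$, the $2d$ differences of coordinates occurring in it are
independent. They therefore define a forest on the set of $N$ edges, with
$N-2d=n$ components.

For $n=1$ this forest is a tree. So the shapes of the triangles in $S$
determine the point of $D(\Gamma)$, and $\w^d/d!=\pm2^V\w_S$. Hence
$\vol(\Gamma)\le2^V(\pi^2/2)^d$.

In general these shapes determine the $\l$-lengths up to $n$ scale factors
$y_j$. In the variables $y_j$ and $z_j$, where $y_jz_j=1$, the conditions
on the $\r_i$ are $n$ cubic equations. By B\'ezout's theorem the shape map
on $D(\Gamma)$ has at most $6^n$ regular points in each fiber. Thus
$\vol(\Gamma)\le6^n\binom Vd\pi^{2d}$, and it remains to use
$\binom Vd\le(4/3)^d4^{V-d}$.
\end{proof}

\section{A branching process}
A {\it state} is a pair $\s=(\l,c)$ with $\l>0$ and $-1<c\le\infty$. Put
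$$Y(\s)=2\l\,{\rm area}\{p,q>0:\ p^2+q^2+2cpq<1\},\qquad
F(\s)=2\l e^{-Y(\s)}.$$
Then $Y(\l,\infty)=0$ and $Y(\l,\cos\a)=\l\a/\sin\a$. We set $F(\l,-1)=0$.

Attach to an edge of length $\l$ a triangle with further sides
$\l_1,\l_2$. Let $c^*$ be minus its cosine opposite to $\l$, let $c_i$ be
its cosine opposite to $\l_i$, and let $\s_i=(\l_i,c_i)$. If $c^*>-1$,
then $c_i\ge\min(c^*,1)$.

\begin{lm}\label{add}
For $c^*>-1$ we have $Y(\s_1)+Y(\s_2)=Y(\l,c^*)$, and this function sends
the measure $(2/\l)\d\l_1\d\l_2$ to Lebesgue measure. Consequently, for
$-1\le c'<c\le\infty$,
\begin{equation}\label{bp}
\int_{c'<c^*<c}F(\s_1)F(\s_2)\,\d x_1\d x_2=F(\l,c)-F(\l,c').
\end{equation}
\end{lm}
\begin{proof}
The point $(p,q)=(\l_2,\l_1)/\l$ lies on the conic $p^2+q^2+2c^*pq=1$. Its
products with the two coordinate vectors, for this quadratic form, are
$c_1$ and $c_2$. The corresponding determinants are $\l_1/\l$ and
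$\l_2/\l$ in absolute value. Cutting the sector along the ray through this
point gives the first claim. The second is the definition of $Y$, since
$(2/\l)\d\l_1\d\l_2=2\l\,\d p\,\d q$.
\end{proof}

By a {\it polygon} we mean a triangulated polygon $\tau$. Call coordinates
$x$ on its edges {\it admissible} if all triangles are Euclidean and all
diagonals are Delaunay. Each side $e$ has the state $\s_e=(\l_e,c_e)$,
where $c_e$ is the cosine opposite to $e$ in $\tau$. On the admissible set
define
$$\nu_\tau=\frac{\pi^2}6\prod_{{\rm sides}\ e}F(\s_e)\,\d x.$$
For a single triangle with $\l_i=R\sin\a_i$ this is
\begin{equation}\label{one}
\tfrac43\pi^2R^2e^{-\pi R}\sin\a_1\sin\a_2\sin\a_3\,\d R\,\d\a_1\d\a_2,
\end{equation}
which has mass $\frac43\pi^2\cdot\frac2{\pi^3}\cdot\frac{3\pi}8=1$. By
(\ref{bp}) the $\nu_\tau$ are consistent probability measures. The formula
for $F$ is suggested by the ideal Poisson-Voronoi tessellation of
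\cite{BCP,DCELU}, but we use no result about that object.

Behind a side with state $\s$, the triangles form a branching Markov
chain, whose law we denote by $P_\s$. In describing it, and throughout the
next section, we use $(Y,\l)$ as coordinates on states with $|c|<1$. They
fill the convex set $0<\l<Y$. One step of the chain goes as follows.
\begin{enumerate}
\item Put $Y'=Y+\cE$, where $\cE$ is exponential of mean one. Define
$a\in(0,\pi/2)$ and $R$ by $Y'=2aR$ and $\l=R\sin2a$.
\item Choose $u\in(-a,a)$ with density $2\sin(a+u)\sin(a-u)/s(2a)$, where
$s(z)=\sin z-z\cos z$. We realize $u$ as the quantile of an independent
uniform variable $U$.
\item The two new states are $(Y_i,\l_i)=(R(a\pm u),R\sin(a\pm u))$.
\end{enumerate}

\section{Loss of memory}
\begin{lm}\label{contract}
Let $(y,l)$ be a tangent vector at $(Y',\l)$, and let $(y_i,l_i)$,
$i=1,2$, be its images for fixed $U$. Then $\sum|y_i|$ and $\sum|l_i|$ are
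at most $|y|+|l|$, and
$$\E\sum(y_i^2+\tfrac12l_i^2)\le0.995\,(y^2+\tfrac12l^2),\qquad
\E\sum|l_i|\le|y|+0.9\,|l|.$$
The same bounds hold for finite differences.
\end{lm}
\begin{proof}
Write $Y$ for $Y'$, and assume $u>0$ by symmetry. Put $t=u/a$,
$v=\sin u/\sin a$ and $w=\l/Y$, so that $\d w/\d a=-s(2a)/2a^2$.

The density of $t$ is proportional to $\sin(a+at)\sin(a-at)$. Its
logarithmic derivative in $a$ decreases with $|t|$, because $z\cot z$ is
concave on $(0,\pi)$. Hence the quantile $t$ decreases with $a$. The
density of $v$ on $(-1,1)$ is
$$f(v)=\frac{2\sin^3a}{s(2a)}\cdot\frac{1-v^2}{\sqrt{1-v^2\sin^2a}},$$
so in the same way $v$ increases with $a$. For $\psi=\d u/\d a$ these two
facts say that
$$ta\cot a\le\tan u\cot a\le\psi\le t.$$
Comparison with $a=0$ and $a=\pi/2$ gives $\E t^2\le\frac15$,
$\E v^2\le\frac14$ and $\E v^4\le\frac18$. At $a=0$ the density of $v$ is
$f_0=\frac34(1-v^2)$. As $f$ decreases in $|v|$, we get
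$\int f^3\le\int f^2f_0$. H\"older's inequality then gives
$\E f(v)^2\le\int f_0^3=27/70$.

We now bound the partial derivatives of
$$\Delta=Y_1-Y_2=Yt,\qquad Q=\l_1-\l_2=\l v=Y\frac{\cos a\sin u}{a},$$
$$S=\l_1+\l_2=\l\frac{\cos u}{\cos a}=Y\frac{\sin a\cos u}{a}.$$
First, $\Delta_\l=2a(t-\psi)/s(2a)$ lies in $[0,t]$. Indeed, the inequality
$2a(1-a\cot a)\le s(2a)$ is equivalent to
$2\cos a\le a/\sin a+\sin a/a$. By Euler's relation
$\Delta_Y=t-w\Delta_\l\in[0,t]$. Thus $\E|\nabla\Delta|^2\le\frac25$.

Next, $Q_\l\le v$ because $v$ decreases with $w$. Also $Q_\l\ge0$ because
$\frac{\d}{\d a}\ln(Q/Y)=-\tan a+\psi\cot u-1/a<0$. Since
$Q_Y=w(v-Q_\l)$, we get $|\nabla Q|\le v$ and $\E|\nabla Q|^2\le\frac14$.

Finally, differentiation gives
$$0\le S_Y=\frac{2\sin^2a}{s(2a)}(\sin a\cos u-\psi\cos a\sin u)\le f(v),$$
$$0\le S_\l=\frac{2}{s(2a)}\bigl(s(a)\cos u+a\psi\sin a\sin u\bigr)\le\Theta,$$
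where $\Theta$ is the same expression with $u$ in place of $a\psi$. The
derivative of $\Theta$ with respect to $\sin^2u$ is
$(a\cos a/\cos u+u\sin a/\sin u)/s(2a)$, which increases with $u$. So
$\Theta$ is convex in $v^2$. It equals $1$ at $v=1$ and $2s(a)/s(2a)$ at
$v=0$. The last ratio increases with $a$, since
$s(a)=\int_0^az\sin z\,\d z$ and $s(2a)=8\int_0^az\sin z\cos z\,\d z$. It
is therefore at most $2/\pi$. Thus
$S_\l\le\frac2\pi+(1-\frac2\pi)v^2$ and $\E S_\l^2<0.538$. Altogether
$$\E\left(|\nabla\Delta|^2+\tfrac12|\nabla Q|^2+\tfrac12|\nabla S|^2\right)
<0.4+\tfrac12(0.25+0.386+0.538)<0.99 .$$

Denote derivatives along $(y,l)$ by dots. The quadratic bound follows from
the Cauchy-Schwarz inequality and
$$2\sum(y_i^2+\tfrac12l_i^2)=y^2+\dot\Delta^2+\tfrac12\dot Q^2+\tfrac12\dot S^2.$$
For the others use $\sum|y_i|=\max(|y|,|\dot\Delta|)$ and
$\sum|l_i|=\max(|\dot S|,|\dot Q|)$. All six partial derivatives lie in
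$[0,1]$, as $S_Y\le S/Y\le1$, and
$\E\max(S_\l,Q_\l)\le\sqrt{0.538+0.25}<0.9$. Finite differences are handled
by integrating along a segment.
\end{proof}

Let $P^k_\s$ be the joint law of the side lengths of the $2^{k-1}$
triangles of generation $k$, and let $\|\cdot\|$ denote total variation.

\begin{lm}\label{merge}
If $\s=(Y,\l)$, then
$\|P^2_\s-P^2_{\tilde\s}\|\le C|\s-\tilde\s|(1+Y)/\l$.
\end{lm}
\begin{proof}
The density of the six lengths is a function independent of $\s$, times
$F(\s)^{-1}$, times the indicator of
$$Y_1+Y_2>Y,\qquad Y_1'>Y_1,\qquad Y_2'>Y_2.$$
Here the $Y_i'$ depend only on the six lengths, and the $Y_i$ depend on
$\l,\l_1,\l_2$. Let $\beta,\gamma=a\pm u$. For fixed $\l_1,\l_2$ we have
$\l\,\p_\l\beta=-\cot\gamma$, so
$\l|\p_\l Y_1|=R\,|\cot\gamma|\,s(\beta)/\sin\beta$. Given $Y'$, the mean
of this quantity is at most $\int_0^{2a}2R\,\d\beta=2Y'$, because $s$ is
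increasing. The same holds for $Y_2$.

Move $\s$ at unit speed. The slack in each of the three inequalities is
exponential of mean one. So mass crosses the three walls at rate at most
$C(1+Y)/\l$, and $\ln F(\s)$ changes at no higher rate. This proves the
lemma if $|\s-\tilde\s|\le\min(1,\l/2)$. Otherwise it is trivial, since
$Y>\l$.
\end{proof}

\begin{prop}\label{forget}
For any two states, $\|P^k_\s-P^k_{\tilde\s}\|\to0$ as $k\to\infty$.
\end{prop}
\begin{proof}
By the Markov property, the squared Hellinger distance between these laws
decreases to a limit $h(\s,\tilde\s)$. We first show that
\begin{equation}\label{hell}
h(\s,\tilde\s)\le C\delta^2,\qquad\delta=|\s-\tilde\s|,
\end{equation}
by shifting the noise, as in the asymptotic couplings of \cite{HMS}. Run a
chain from $\s$. Run a second one from $\tilde\s$ with the same variables
$U$. If $(y,l)$ is the second state minus the first at a node, the second
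chain uses
$$\tilde\cE=\cE-y\min(1,25\cE)\ \text{ if }|y|\le\tfrac1{50},\qquad
\tilde\cE=\cE\ \text{ otherwise.}$$
Step (1) then never increases $|y|$. By lemma \ref{contract} the sum of
$\E y^2$ over all nodes is at most $C\delta^2$. With
$\kappa(z)=\min(1,25z)$, the relative entropy of the shifted variable with
respect to the exponential law is
$\E[-y\kappa(\cE)-\ln(1-y\kappa'(\cE))]$. This is $O(y^2)$, because
$\E\kappa(\cE)=\E\kappa'(\cE)$. So the second chain has relative entropy
at most $C\delta^2$ with respect to $P_{\tilde\s}$.

Call a node {\it calm} if $|y|\le1/50$ there and at all its ancestors. All
nodes are calm with probability at least $1-C\delta^2$. At a calm node,
step (1) multiplies $|y|$ by at most $1/25$ on average. By lemma
\ref{contract} the expected sum of $|y|+20|l|$ over the calm nodes of depth
$j$ is then at most $C\delta\cdot0.95^j$.

The conditional mean of $(1+Y)/\l$ at a node, given the state of its
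grandparent, is bounded by a constant. Indeed,
$$\E(1/\l_i\mid Y')=\frac{4a(1-\cos2a)}{s(2a)\,Y'}\le\frac C{Y'},\qquad
\E\frac1{Y+\cE}\le C+\ln^+\frac1Y,$$
and $\ln^+(1/Y_i)$ has bounded conditional mean since
$Y_i\ge\cE(1-|t|)/2$.

Now stop shifting the noise at depth $j$, and apply lemma \ref{merge} at
each node of that depth. The difference of states at such a node is at
most a constant times that at its grandparent. Hence the laws of
generation $j+2$ in the two chains differ by at most
$C\delta^2+C\delta\cdot0.95^j$ in total variation. Squared Hellinger
distance is bounded both by total variation and by relative entropy, so
$j\to\infty$ gives (\ref{hell}).

Finally, run the two chains with identical noise. Squared Hellinger
distance is jointly convex and subadditive on products. Summing over the
nodes $e$ of depth $j$, we get from (\ref{hell}) and lemma \ref{contract}
$$h(\s,\tilde\s)\le\E\sum_eh(\s_e,\tilde\s_e)\le C\delta^2\cdot0.995^j.$$
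Therefore $h=0$.
\end{proof}

\section{Local shape of a random triangulation}
From now on $n$ is fixed and $g\to\infty$. Let $X\in\M_{g,n}$ be random
for the normalized \WP measure. A {\it pattern} is a disjoint union of
$r\in\{1,2\}$ polygons. If it has $t$ triangles, it has $2t+r$ edges, of
which $M=t+2r$ are sides. A {\it copy} of the pattern in $X$ is a family
of ideal triangles with disjoint embedded interiors, indexed, oriented and
glued as in the pattern. A copy is {\it generic} if its sides are distinct
arcs and its complement is connected.

\begin{lm}\label{copies}
Fix a pattern and $\Lambda>1$. The expected number of non-generic copies
with all $\l_e\le\Lambda$ is $o(V^r)$. The expected number of generic
copies has density $(3V)^rp_g(x)$ with respect to $\d x$, where
$$p_g(x)\to(\pi^2/6)^r\prod_{\rm sides}2\l_e\quad\text{and}\quad
p_g(x)\le C\prod_{\rm sides}\l_e.$$
\end{lm}
\begin{proof}
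Fix the topological type of a copy, and cut $X$ along its arcs.
Triangulate by fans the pieces that are discs. Every other piece is
bounded by crowns, that is, cycles of arcs, and each crown is parallel to
a closed geodesic or to a cusp. At a crown with $m$ sides cut off $m-1$
triangles by a fan, leaving a monogon around a hole. We obtain a
subsurface made of $T$ triangles and $k$ holed monogons. Its coordinates
are the $x_e$ and the lengths $L$ of the holes. In a monogon whose side has
$\l$-length $b$, the horocyclic segment has length $z/b$, where
$z=2\cosh(L/2)$.

Add a spiralling arc in each monogon. Its shear coordinate is $\pm L$, the
shear coordinate of the side of the monogon is a linear function of $x$
plus $\pm L/2$, and the other shears are linear in $x$. The \WP Poisson
structure has constant coefficients in shear coordinates \cite{F,Mo}. So
for fixed $L$ the volume form, written in terms of $x$, is the same as for
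$L=0$, where proposition \ref{form} applies. Each monogon then becomes a
self-folded triangle. Its factor $2$ in that proposition cancels against
$|\p\ln\r_i/\p x_e|=2$ for the inner puncture and the inner edge. By
Mirzakhani's unfolding \cite{M07}, the copies of our type are counted by
the measure
\begin{equation}\label{unfold}
\frac{2^T}{W_{g,n}}\prod_jW_{g_j,n_j}(L)\,\prod L\,\d L\,
\prod_i\delta\bigl(\ln\r_i-\ln(\r/n)\bigr)\,\d x.
\end{equation}
The products run over the pieces of negative Euler characteristic, the
distinct closed geodesics, and the punctures met by the copy. The formula
is exact for generic types, and holds up to a bounded symmetry factor for
the others. Note that $\frac{\sinh(L/2)}{L/2}L\,\d L=2\,\d z$.

Consider a non-generic type. The number of copies with all
$\l_e\le\Lambda$ increases with each $\r_i$. So for an upper bound we may
average over $\r/n\le\r_i\le2\r/n$, which removes the delta functions. All
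horocyclic segments are then at most $2\r$. Hence all $|x_e|$ and $L$ are
$O(\ln g)$, and $z\le(2\r\Lambda)^m$ at a crown with $m$ sides. By fact
\ref{volumes}(c), a piece of negative Euler characteristic with $m$ sides
contributes $O(g^mW_{g_j,n_j})$. The remaining integrations contribute a
power of $\ln g$.

Suppose there are $p$ distinct arcs and $q$ discs, counting the $t$
triangles. Let $m_0$ be the number of sides of the annuli and
once-punctured discs. The other pieces have at most $2p-3q-m_0$ sides, and
total Euler characteristic $-(V/2-p+q)$. By fact \ref{volumes}(a), the sum
of $\prod_jW_{g_j,n_j}/W_{g,n}$ over their genera is $O(g^{q-p})$, and is
$O(g^{q-p-1})$ if there are at least two of them. The resulting power of
$g$ is at most $p-2q-m_0$, or one less. Since $p\le2t+r$ and $q\ge t$, it
is at most $r-1$ unless the copy is generic.

For a generic type $T=t+M-k$. Take a crown with sides $\l_1,\ldots,\l_m$
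and fan $b_1=\l_1,b_2,\ldots,b_m$, and put $b_0=0$. Its spikes have
horocyclic lengths
$$\ell_{i+1}=\frac{b_{i-1}}{\l_ib_i}+\frac{b_{i+1}}{\l_{i+1}b_i}\quad(1\le i<m),
\qquad
\ell_1=\frac z{b_m}+\frac{b_{m-1}}{\l_mb_m}+\sum_{i=1}^{m-1}
\frac{\l_{i+1}}{b_ib_{i+1}}.$$
This change of variables is triangular and injective, with
$$\d z\prod_{i\ge2}\d\ln b_i=\prod_i\l_i\,\d\ell_i .$$
Solving for the $b_i$ and $z$ shows that its image contains all $\ell$
whose entries exceed a constant depending on the $\l_i$.

A generic type is specified by distributing the $M$ vertices of the pattern
among the punctures and ordering them cyclically at each. A puncture with
$M_i\ge1$ vertices has $(M_i-1)!$ orders. For each of them the integral of
its delta function over the $\ell$'s is at most
$(\r/n)^{M_i}/(M_i-1)!$, and is asymptotic to this. The sum over types is
therefore asymptotic to $\r^M$. By fact \ref{volumes}(a), the ratio of the
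volume for the complement to $W_{g,n}$ is asymptotic to
$(2\pi^2V)^{-t-r}=(2\r)^{-t-r}$. As $L=O(\ln g)$, fact \ref{volumes}(c)
shows that the density is asymptotic to
$$2^{t+M}\r^M(2\r)^{-t-r}\prod_{\rm sides}\l_e
=(3V)^r(\pi^2/6)^r\prod_{\rm sides}2\l_e,$$
and is at most a constant times this.
\end{proof}

Let $\Gamma$ be a graph with coordinates $x$, and let $\tau$ be a polygon.
An {\it embedding} of $\tau$ in $\Gamma$ is an orientation-preserving map
that is injective on triangles and on edges. There are at most $3V$
embeddings. Let $\mu_\tau(\Gamma,x)$ be the measure giving mass $1/3V$ to
the coordinates of each.

\begin{thm}\label{local}
For the Delaunay triangulation $(\Gamma,x)$ of $X$ and every polygon
$\tau$, the measure $\mu_\tau(\Gamma,x)$ converges weakly to $\nu_\tau$ in
probability.
\end{thm}
\begin{proof}
Fix a pattern and a continuous $\phi\ge0$ with compact support in its
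admissible set. Complete a generic copy by the relative Delaunay
triangulation. For a side $e$, let $c_e^*$ be minus the cosine opposite to
$e$ in the outer triangle. The copy belongs to the Delaunay triangulation
of $X$ exactly when $c^*_e<c_e$ for all sides. We claim that
\begin{equation}\label{moment}
(3V)^{-r}\,\E\!\!\sum_{\rm generic}\!\!\phi\prod_{\rm sides}{\bf1}[c_e^*<c_e]
\ \to\ (\pi^2/6)^r\!\int\phi\prod_{\rm sides}F(\l_e,c_e)\,\d x.
\end{equation}

Choose a constrained side $e$ by a fixed rule, and write its indicator as
$1-{\bf1}[c_e^*\ge c_e]$. In the first term the constraint disappears,
which amounts to setting $c_e=\infty$. In the second term, add the outer
triangle to the pattern. By uniqueness of the relative triangulation, a
triangle attached along $e$ is the outer one exactly when its two new
sides satisfy their own constraints, and the other $c^*$ are then
unchanged. So up to non-generic copies, the second term has the same form
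for the larger pattern, with weight $\phi\,{\bf1}[c^*\ge c_e]$. Continue
until no constraint is left or $J$ triangles have been added. For fixed
$J$ all lengths stay bounded, since $c_i\ge\min(c^*,1)$. Thus non-generic
copies contribute $o(1)$.

By (\ref{bp}) the right side of (\ref{moment}) has the same expansion. The
terms without constraints agree in the limit, by lemma \ref{copies} and
$F(\l,\infty)=2\l$. In the other terms drop the constraints. Each extension
of the pattern by $J$ triangles occurs at most once. For the weight
$\prod2\l_e$, all these extensions together have mass $Y^J/J!$ times the
weight of the pattern, where $Y=\sum Y(\s_e)$. This follows by induction
on $J$ from lemma \ref{add} and the multinomial theorem. It justifies
dominated convergence above, and shows that both remainders vanish as
$J\to\infty$. This proves (\ref{moment}).

Only $O(V)$ pairs of embeddings overlap. So the cases $r=1,2$ give the
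first two moments of $\int\phi\,\d\mu_\tau$, and its variance tends to
zero. No mass escapes, since $\nu_\tau$ is a probability measure.
\end{proof}

\section{Repairing a triangulation}
Regluing edges changes the topology, so we now allow all surfaces with $V$
triangles, connected or not. Let $\G$ be the set of the $(3V-1)!!$
pairings of the sides of $V$ labelled triangles. The {\it distance}
between $\Gamma,\Gamma'\in\G$ is the number of edges of $\Gamma$ that are
not in $\Gamma'$. Put $\Z=(\pi^2/6)^{V/2}$. By Stirling's formula,
\begin{equation}\label{stirling}
V!\,(V/2)!\,(9\pi^2)^{V/2}=e^{o(V)}|\G|\Z .
\end{equation}
A graph occurs $3^VV!/|{\rm Aut}\,\Gamma|$ times in $\G$. Hence the sum
over $\Gamma\in\G$ of type $(g,n)$ satisfies
\begin{equation}\label{total}
\sum\vol(\Gamma)=3^VV!\,W_{g,n}/n!=e^{o(V)}\,2^V|\G|\Z .
\end{equation}
Let $Z(\Gamma)$ be the Lebesgue measure of the set of $x\in\R^N$ with all
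edges Delaunay and all $|x_e|\le\ln\ln V$. On this set each $\ln\r_i$ lies
in a fixed interval of length $H$, where $e^H=3V(\ln V)^6$.

\begin{lm}\label{mean}
$\sum_{\Gamma\in\G}Z(\Gamma)\le e^{o(V)}|\G|\Z$.
\end{lm}
\begin{proof}
By fact \ref{volumes}(a,b), $W_{h,m}\le C\chi!\,(4\pi^2)^\chi$ for all
$h,m$, where $\chi=2h-2+m$. Apply fact \ref{penner} and proposition
\ref{form}, and use $\sum_mH^m/m!\le e^H$. The connected graphs on $2\chi$
given triangles then contribute at most $Ce^H(2\chi)!\,\chi!\,(9\pi^2)^\chi$.
The sum of $\prod\chi_i!$ over the compositions of $V/2$ into $q$ parts is
at most $(V/2)!/(q-1)!$. So the total is at most (\ref{stirling}) times
$\sum_q(Ce^H)^q/(q!\,(q-1)!)=e^{o(V)}$.
\end{proof}

A triangle is {\it $K$-regular} if it is Euclidean, its angles are less
than $\pi-e^{-K}$, and $|x_e|<K$ on its sides. It is {\it $K$-bad} if it is
not $K$-regular or has a non-Delaunay side. By (\ref{one}), the measures
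$\nu_\tau$ give this probability $O(e^{-K})$.

We consider sets $\A$ of pairs $(\Gamma,x)$, with $\Gamma\in\G$ and
$x\in\R^N$, depending on $g$. We write $|\A(\Gamma)|$ for the Lebesgue
measure of a fiber, and $|\A|=\sum_\Gamma|\A(\Gamma)|$. All sets below are
analytic, hence measurable.

\begin{df}
The sets $\A$ are {\it typical} if $\mu_\tau(\Gamma,x)\to\nu_\tau$
uniformly on $\A$ for every $\tau$. They are {\it tame} if
$\sum|x_e|=O(V)$ on $\A$, and for each sufficiently large fixed $K$ every
element of $\A$ has at most $e^{-K/2}V$ triangles that are $K$-bad, once
$g$ is large.
\end{df}

For typical sets the second condition of tameness is automatic.

\begin{lm}\label{thick}
There are subsets $D'(\Gamma)\subset D(\Gamma)$ carrying a fraction
$1-o(1)$ of $W_{g,n}$, and typical tame sets $\A$, such that
$|\A(\Gamma)|\ge e^{-o(V)}2^{-V}\vol\,D'(\Gamma)$ uniformly in $\Gamma$.
\end{lm}
\begin{proof}
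By Mirzakhani's formula and fact \ref{volumes}, $X$ has a closed geodesic
shorter than $1/V$ with probability $O(V^{-2})$. So by theorem \ref{local}
and a diagonal argument we can choose typical sets $D'(\Gamma)$ on which
there is no such geodesic. An area count then places every point of $X$
within $O(V^2)$ of a horoball. A point of the Voronoi edge dual to $e$ is
at signed distance at least $x_e$ from all horocycles, so $x_e\le V^3$.
Also $\sum1/\l_e\le\r$, because $1/\l_e$ is the geometric mean of the two
horocyclic segments adjacent to $e$ in a triangle.

Let each $\ln\r_i$ vary by at most $V^{-40}$. By proposition \ref{form},
$D'(\Gamma)$ sweeps out a set of measure $e^{-o(V)}2^{-V}\vol\,D'(\Gamma)$,
and these sets are still typical. Choose $K_g\to\infty$ so slowly that
$\sum\min(x_e^+,K_g)=O(V)$ on them. The set $B=\{e:x_e>K_g\}$ has size
$o(V)$, so there are $e^{o(V)}$ possibilities for it. Define $\A$ by
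replacing the coordinates in $B$ with arbitrary values in $[0,1]$. Then
$\A$ is typical and tame. It remains to show that, given $B$ and the other
coordinates, the possible $x|_B$ have measure at most $C^{|B|}$.

No self-folded triangle meets $B$: its sides $a,a,b$ satisfy $b<2a$ and
$b/a^2=\r/n$ on $D(\Gamma)$, so they are short. Put
$k_e=\lfloor x_e-K_g\rfloor$ on $B$ and $k_e=0$ elsewhere. For a triangle
$T$ meeting $B$, let $o_T\le V^3$ be the oscillation of $k$ on its sides.
By the triangle inequality its two largest coordinates differ by at most
$$Ce^{-o_T}+2V^{-40}\le C(1+o_T)^{-12}.$$
Within the unit cube with given $k$, triangles without a common side impose
independent conditions. The triangles can be split into four such classes.
So the measure within the cube is at most $\prod_TC(1+o_T)^{-3}$. As
$\Gamma$ is connected, we can sum over $k$ one triangle at a time, each
time with one side already fixed. Since
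$\sum_{k_1,k_2}(1+\max|k_i|)^{-3}<\infty$, the sum is at most $C^{|B|}$.
\end{proof}

\begin{prop}\label{repair}
Let $\A$ be tame and $\e>0$. There is $\delta>0$ such that for large $g$,
whenever $\Gamma$ and $\Gamma'$ are at distance at most $\delta V$,
$$|\A(\Gamma)|\le e^{\e V}Z(\Gamma').$$
\end{prop}
\begin{proof}
Take $K$ large and $\delta=e^{-K/2}$. Let $B_0$ consist of the $K$-bad
triangles and those at which the two graphs differ. Then
$|B_0|\le3\delta V$, so we may fix $B_0$ at the cost of a factor
$e^{O(K\delta V)}$.

Enlarge $B_0$ to $B_1$ by adding each triangle independently with
probability $\delta$. From each side of each triangle of $B_1$, follow a
shortest non-backtracking path in $\Gamma'$ that reaches $B_1$ or meets
itself. If its length exceeds $2\ell$, then the paths of length at most
$\ell$ end at $2^\ell-1$ distinct triangles outside $B_1$. This has
probability at most $(1-\delta)^{2^\ell-1}$, so the expected length is
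$O(K)$. Hence for some choice the union $B$ of these paths has
$O(K\delta V)$ triangles. Let $I$ be the set of edges of $\Gamma'$ with
both ends in $B$. Every triangle of $B$ has at least two sides in $I$, and
every triangle of $B_0$ has three.

Keep the coordinates outside $I$; these edges are common to both graphs.
On $I$ choose arbitrary values
$$e^{6K}\le\l_e^2\le e^{6K}+\tfrac12e^{-2K}.$$
All triangles of $B$ become acute, and in them an angle opposite to a side
outside $I$ is less than $e^{-K}$. The triangles outside $B$ are unchanged
and not $K$-bad. So all edges of $\Gamma'$ are now Delaunay. The new
coordinates fill a set of measure at least $e^{-9K|I|}$. By tameness the
discarded ones filled a set of measure at most $(CV)^{|I|}/|I|!$. The total
loss is $e^{O(K^2\delta V)}$, which is at most $e^{\e V}$ for large $K$.
\end{proof}

\section{Switching edges}
For two distinct sides $a,b$ of the labelled triangles, let $\Gamma^{ab}$
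be obtained from $\Gamma$ by gluing $a$ to $b$, and their former partners
to each other. For uniformly random $(a,b)$ this is a symmetric Markov
kernel on $\G$.

\begin{prop}\label{switch}
Let $\A$ be typical and tame, with $|\A|\ge e^{-o(V)}|\G|\Z$. Let $\cS$ be
the set of graphs occurring in $\A$. For each $\delta>0$, all but an
exponentially small fraction of $\G$ lies within distance $\delta V$ of
$\cS$.
\end{prop}
\begin{proof}
Fix $\e>0$. Let $\tau_k$ be the polygon with $k$ generations of triangles
on each side of a central edge. Take two copies of $\tau_k$. Let $\xi$
denote the coordinates of all sides of the triangles of generation $k$,
and $\eta$ the remaining coordinates. Let $I(\xi)$ be the set of $\eta$ for
which all triangles are $K$-regular and all diagonals are Delaunay. Define
$I'(\xi)$ in the same way after switching the two central edges.

First take $K=\infty$. Under $\nu_{\tau_k}\otimes\nu_{\tau_k}$, the laws of
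$\xi$ for the two gluings have densities $|I(\xi)|\Pi(\xi)$ and
$|I'(\xi)|\Pi(\xi)$, with the same function $\Pi$. Condition on the
triangles of the first generation and apply proposition \ref{forget}. As
$k\to\infty$, both laws are within $o(1)$ of $(P_{\s}^{k-1})^{\otimes8}$ in
total variation, for any fixed $\s$. So we can choose $k$, and then a
finite $K$, such that the event
\begin{equation}\label{good}
\eta\in I(\xi),\qquad |I'(\xi)|>(1-\e)|I(\xi)|
\end{equation}
has probability greater than $1-\e$. The defining conditions cut out
bounded open sets with null boundary. Thus $|I|$ and $|I'|$ are continuous
almost everywhere, and the interior of the event has the same probability.

Suppose $a$ and $b$ are central in two edge-disjoint embeddings of
$\tau_k$, and $\eta\in I(\xi)$. A {\it move} replaces $\Gamma$ by
$\Gamma^{ab}$ and $\eta$ by any point of $I'(\xi)$. Let $\A_j$ be the set
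reached from $\A$ in at most $j$ moves. Moves write only coordinates
bounded by $K$, and they preserve the set of $K'$-bad triangles for every
$K'\ge K$. So $\bigcup_j\A_j$ is tame. By proposition \ref{repair} and
lemma \ref{mean}, its measure is at most $e^{o(V)}|\A|$. Hence there is
$j=o(V)$ with
$$|\A_{j+1}|\le(1+o(1))|\A_j|.$$

The sets $\A_j$ are typical, since $j=o(V)$. For each of their elements,
(\ref{good}) therefore holds for a fraction at least $1-2\e$ of the pairs
$(a,b)$. By Fubini's theorem,
$$|\A_{j+1}(\Gamma^{ab})|\ge(1-\e)\,
\bigl|\{x\in\A_j(\Gamma):\ (\ref{good})\text{ holds at }(a,b)\}\bigr|.$$
Put $p(\Gamma)=|\A_j(\Gamma)|/|\A_j|$. Summing, and using the symmetry of
the kernel, we obtain for large $g$
\begin{equation}\label{inv}
\sum_\Gamma\E_{a,b}\bigl(p(\Gamma)-p(\Gamma^{ab})\bigr)^+\le4\e .
\end{equation}

Couple $\Gamma$ of law $p$ with a uniform $\Gamma'$ so that the mean of
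their distance $m$ is minimal. Choose $(a,b)$ uniformly, and switch
$\Gamma'$ at $(a,b)$. Switch $\Gamma$ there too, with probability
$\min(1,p(\Gamma^{ab})/p(\Gamma))$. Both marginal laws are preserved.

Switching both graphs never increases $m$. Indeed, the edge $ab$ becomes
common, and if two common edges are destroyed then two are created. It
decreases $m$ if neither $a$ nor $b$ lies on a common edge, which has
probability at least $m^2/2N^2$. A refusal to switch $\Gamma$ costs at most
$2$, and has probability at most $4\e$ by (\ref{inv}). Minimality gives
$\E m^2/2N^2\le8\e$, so $\E m\le4\sqrt\e N$.

The support of $p$ lies within $2j=o(V)$ of $\cS$, and $\e$ is arbitrary.
So the mean distance from a uniform graph to $\cS$ is $o(V)$. This
distance changes by at most $2$ under a switch. By Azuma's inequality for
pairings (\cite{W}, theorem 2.19), it exceeds its mean by $\delta V/2$ with
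exponentially small probability.
\end{proof}

\section{Conclusion}
\begin{thm}\label{main}
Fix $n\ge1$ and $\e>0$. Call a cell exceptional if
$$\left|\ln\vol(\Gamma)-2g\ln\frac{2\pi^2}3\right|>\e g.$$
As $g\to\infty$, the exceptional cells carry a fraction $o(1)$ of the
volume of $\M_{g,n}$. For $n=1$ they form an exponentially small fraction
of all cells.
\end{thm}
\begin{proof}
Put $\bar v=2^V\Z=(2\pi^2/3)^{2g-2+n}$. Suppose that for some real $\theta$
the cells with $\vol(\Gamma)\ge e^{\theta V}\bar v$ carry a fraction of the
volume bounded below, along a sequence of genera. By (\ref{total}) this
holds for every $\theta<0$, and the fraction then tends to one.

Let $\cS\subset\G$ consist of those among these graphs that satisfy
$\vol\,D'(\Gamma)\ge\frac12\vol(\Gamma)$ in lemma \ref{thick}. The graphs
removed carry a fraction $o(1)$ of the volume. Restrict the sets $\A$ of
that lemma to $\cS$. By (\ref{total}), proposition \ref{switch} applies to
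them. Also $|\A(\Gamma)|\ge e^{\theta V-o(V)}\Z$ for each $\Gamma\in\cS$.
Combining this with proposition \ref{repair}, for every $\e'>0$ we get
\begin{equation}\label{most}
Z(\Gamma')\ge e^{(\theta-\e')V}\Z
\end{equation}
outside an exponentially small fraction of $\G$. Lemma \ref{mean} now
forces $\theta\le0$. This proves the first assertion.

Let $n=1$. By (\ref{count}) the graphs with one face form a fraction
$e^{-o(V)}$ of $\G$, and for them $Z(\Gamma')\le2^{-V}H\,\vol(\Gamma')$. So
(\ref{most}), with $\theta<0$ and $\e'$ close to zero, shows that the cells
which are too small are exponentially rare. So are those which are too
large, by (\ref{total}) and Markov's inequality. Since
$|{\rm Aut}\,\Gamma|\le3V$, the same is true for isomorphism classes.
\end{proof}

In particular, no bound of the form (\ref{old}) with base below $4\pi^4/9$
can hold on a fixed positive fraction of the moduli space. The next result
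shows that the exceptional cells cannot be dispensed with.

\begin{thm}\label{large}
There is $\delta>0$ such that for all large $g$ some cell of $\M_{g,1}$ has
volume at least $(2\pi^2/3+\delta)^{2g}$.
\end{thm}
\begin{proof}
For one puncture, $2^{-V}\vol(\Gamma)$ is the Lebesgue measure of the
Delaunay set with one coordinate fixed. By fact \ref{volumes}(a) and
(\ref{count}), its weighted mean in genus $h$ is of order
$\sqrt h\,(\pi^2/6)^{2h}$. By theorem \ref{local} there are then a graph of
genus $h$ and an embedding of $\tau_2$ in it with the following property.
The Delaunay points whose coordinates on $\tau_2$ differ by less than
$1/100$ have measure at least $c\sqrt h\,(\pi^2/6)^{2h}$, with $c>0$
independent of $h$.

Subdivide the central edge $e$ by a vertex carrying a free edge, and let
the two new coordinates lie within $1/100$ of $x_e$. The triangles affected
and their neighbors are acute, so all inner edges are Delaunay. For large
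$h$ we obtain a block whose configurations, with the free coordinate fixed,
have measure at least $2(\pi^2/6)^{2h}$.

Fix such blocks of genera $h$ and $h+1$, and write $g$ as a sum of
$m\ge g/(h+1)$ of these numbers. Attach the blocks to the leaves of a
trivalent tree, and make the triangles of the tree acute. Each of them
contributes a factor $\pi^2/8>1$. The resulting graph has genus $g$ and one
face, and its cell has volume at least $2^{V}2^m(\pi^2/6)^{2g}$.
\end{proof}

Thus for one puncture the best base in a bound valid for every cell is
strictly larger than $4\pi^4/9$ and at most $2\pi^6$. We have not
determined it. Our argument also gives no rate for the term $o(g)$ in the
volume of a typical cell.

\end{document}
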